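# A short proof of the Angenent–Knopf nonuniqueness theorem for Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angenent and Knopf constructed complete shrinking Ricci solitons that collapse to a cone and then continue as arbitrarily many different expanding solitons. We give a short, self-contained proof of their theorem. With the volume radius of the orbits as coordinate, the soliton equation becomes two scalar second-order equations. Two elementary estimates and one shooting argument then produce both the shrinkers and the expanders.

## 1. Introduction

A *Ricci flow spacetime* [KL], in the form used in [AK], is a manifold $\mathcal M$ with a submersion $\mathfrak t:\mathcal M\to\mathbb R$, a vector field $\partial_{\mathfrak t}$ with $\partial_{\mathfrak t}\mathfrak t=1$, and a smooth metric $\hat g$ on $\ker d\mathfrak t$ with $\mathcal L_{\partial_{\mathfrak t}}\hat g=-2\operatorname{Ric}(\hat g)$. It is *maximal* if it is not a proper open subset of a connected Ricci flow spacetime.

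**Theorem** (Angenent–Knopf [AK, Main Theorem]). *Let $p_1,p_2\ge2$ be integers with $p_1+p_2\le8$, and let $K\in\mathbb N$. There are $2K$ maximal Ricci flow spacetimes, with time interval $\mathbb R$, such that:*

1. *For $\mathfrak t<0$ they all coincide with the flow of one complete gradient shrinking soliton on $S^{p_1}\times\mathbb R^{p_2+1}$.*
2. *Their time-zero slices are all the same incomplete cone $(0,\infty)\times S^{p_1}\times S^{p_2}$.*
3. *For $\mathfrak t>0$ they are the flows of complete gradient expanding solitons, $K$ on $\mathbb R^{p_1+1}\times S^{p_2}$ and $K$ on $S^{p_1}\times\mathbb R^{p_2+1}$. No two of these $2K$ solitons are isometric, even after scaling.*

### Previous work

To my knowledge, the only previous proof is that of [AK]; the comparisons below refer to its arXiv version. It studies a flow on $\mathbb R^6$. It proves that a stable and an unstable manifold meet transversally, applies the $\lambda$-lemma, and solves the linearized equations using confluent hypergeometric asymptotics. It then constructs the manifolds of conical ends in weighted Banach spaces, and makes separate matching and degree computations for shrinkers and expanders.

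Flow through a cone by a shrinker followed by an expander goes back to [FIK]. Asymptotically conical expanders on the manifolds above are also constructed in [GK] and [NW]. Non-self-similar flows out of the cones of unstable expanders are constructed in [DOS]. These results do not give the Theorem.

### What is new

The proof is new, and it uses none of the machinery just listed. There are three simplifications.

- In the volume-radius coordinate, the shape $w$ of the orbits obeys a damped oscillator equation, and the radial speed $b$ obeys a maximum principle. Signs therefore replace matched asymptotics.
- We stop each solution when it leaves one fixed box. Solutions that never leave are automatically asymptotically conical. One shooting lemma finds them for both signs of the soliton constant.
- In the same coordinate, a shrinker and an expander with the same cone join into one smooth function of $\mathfrak t/(\text{radius})^2$. This gives the spacetime directly.

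The geometric mechanism is that of [AK]: perturb Böhm's Ricci-flat metric [B2] with two parameters, and use its oscillation about the Ricci-flat cone (see also [B1, DHW]). The splitting into average and difference, and the variables in Lemma 1, are adapted from [AK]. Using the radius as a coordinate is standard in rotational symmetry; see, for example, [ACK]. The exit-time method is Ważewski's [W], and shooting along a connected set follows McLeod and Serrin [MS].

No result of these papers is assumed. We use the curvature formulas for warped products, basic ODE theory and point-set topology, and the Poincaré–Miranda theorem. The last says that two continuous functions on a rectangle have a common zero if the first is negative on the left side and positive on the right, and the second is negative on the bottom and positive on the top.

## 2. The equations

Put $n=p_1+p_2$ and $m=n-1$, so that $3\le m\le7$. We solve
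$$\operatorname{Ric}+\nabla^2f+\lambda g=0,\qquad g=ds^2+\varphi_1(s)^2g_{S^{p_1}}+\varphi_2(s)^2g_{S^{p_2}},\qquad f=f(s).$$
Shrinkers have $\lambda<0$ and expanders have $\lambda>0$. A dot denotes $d/ds$. Set $e^{2v_i}=m\varphi_i^2/(p_i-1)$ and $\xi=\sum p_i\dot v_i-\dot f$. The soliton equation becomes
$$\ddot v_i+\xi\dot v_i=me^{-2v_i}+\lambda,\qquad \dot\xi=\lambda-\sum p_i\dot v_i^2. \tag{1}$$

Write $v_1=u+aw$ and $v_2=u-w/a$, where $a=\sqrt{p_2/p_1}$. Put
$$r=e^u,\qquad b=\dot r,\qquad \sigma=\lambda r^2,\qquad V(w)=\tfrac1n\big(p_1e^{-2aw}+p_2e^{2w/a}\big).$$
The function $V$ is strictly convex and proper, and $V=1+2w^2+O(w^3)$. Now (1) reads
$$\ddot u+\xi\dot u=\frac{mV}{r^2}+\lambda,\qquad \ddot w+\xi\dot w=-\frac{mV_w}{2r^2},\qquad \dot\xi=\lambda-n(\dot u^2+\dot w^2). \tag{2}$$

Where $b>0$ we use $u$ as coordinate, and a prime denotes $d/du$. Then $d/ds=(b/r)\,d/du$ and
$$g=b^{-2}dr^2+r^2h(w),\qquad h(w)=\tfrac{p_1-1}{m}e^{2aw}g_{S^{p_1}}+\tfrac{p_2-1}{m}e^{-2w/a}g_{S^{p_2}}.$$
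Constant values $(b,w)=(\bar b,\bar w)$ give a cone, denoted $\mathcal C(\bar b,\bar w)$. The Ricci-flat cone is $\mathcal C(1,0)$.

The first equation in (2) says
$$H:=r\xi=\frac{mV+\sigma}{b}+b-b'. \tag{3}$$
The other two say
$$b^2w''+b(H+b'-b)w'=-\tfrac m2V_w,\qquad b(H'-H)=\sigma-nb^2(1+w'^2).$$
Substituting (3) and using $\sigma'=2\sigma$ gives the equivalent system
$$\boxed{\;w''+Aw'+Bw=0,\qquad b''+(A-2)\,b'=G,\;} \tag{4}$$
where
$$A=\frac{mV+\sigma}{b^2},\qquad B=\frac{mV_w}{2b^2w}>0,\qquad G=\frac mb\big(b^2-V+V_ww'\big)+nbw'^2.$$
These coefficients are smooth for $b>0$, and none of them involves $b'$.

**Lemma 1.** *For $(c,\lambda)\in[-1,1]^2$ there is a solution of (1) on a fixed interval $(0,s_0)$, depending continuously on $(c,\lambda)$, that extends to a smooth soliton near the* core *$\{0\}\times S^{p_2}\subset\mathbb R^{p_1+1}\times S^{p_2}$, with $\varphi_2(0)=1$ and $\ddot f(0)=c$.*

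*Proof.* Put $p=p_1$, $X_i=(p_i-1)s^2/\varphi_i^2$, $Y_i=s\dot v_i$ and $\Xi=s\xi$. Then (1) becomes
$$s\dot X_i=2X_i(1-Y_i),\qquad s\dot Y_i=(1-\Xi)Y_i+X_i+\lambda s^2,\qquad s\dot\Xi=\Xi-\sum p_iY_i^2+\lambda s^2.$$
For $Z=(X_1,Y_1,\Xi,X_2,Y_2)-(p-1,1,p,0,0)$ this has the form
$$s\dot Z=LZ+Q(Z)+\lambda s^2(0,1,1,0,1),$$
where $Q$ is homogeneous quadratic and
$$L=\begin{pmatrix}0&2-2p&0\\1&1-p&-1\\0&-2p&1\end{pmatrix}\oplus\begin{pmatrix}2&0\\1&1-p\end{pmatrix}.$$
The eigenvalues of $L$ are $2$, $-1$ and $1-p$. We seek $Z=\sum_{k\ge1}Z_ks^{2k}$. For any $\kappa$, the equation at order $s^2$ is solved by
$$Z_1=\big((1-p)\kappa,\ \kappa,\ \lambda-2p\kappa,\ p_2-1,\ \nu\big),\qquad \nu=\frac{p_2-1+\lambda}{p+1}.$$
Since $s\dot f=\sum p_iY_i-\Xi$, we choose $\kappa$ so that $3p\kappa-\lambda+p_2\nu=c$.

It remains to solve $Z=Z_1s^2+JQ(Z)$, where $J$ multiplies the coefficient of $s^{2k}$, $k\ge2$, by $(2k-L)^{-1}$. These matrices are uniformly bounded. So for small $s_0$ the right side is a contraction of a small ball in the norm $\sum|Z_k|s_0^{2k}$, uniformly in $(c,\lambda)$. Its fixed point depends continuously on $(c,\lambda)$.

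The functions $\varphi_1/s$, $\varphi_2$ and $f$ are then analytic in $s^2$, and the first two equal $1$ at $s=0$. Hence the soliton is smooth across the core. ∎

When $\lambda=0$, these solutions satisfy Hamilton's conservation law in the form
$$\ddot f+\xi\dot f=n(\dot u^2+\dot w^2)+\frac{nmV}{r^2}-\xi^2=(p_1+1)c. \tag{5}$$
Indeed, the first equality follows from (2) and $\dot f=n\dot u-\xi$. By (2) the middle expression has derivative zero. Its value is found by letting $s\to0$ on the left.

The solution with $c=\lambda=0$ is Böhm's Ricci-flat metric.

**Lemma 2.** *For $c=\lambda=0$ we have $b>0$ everywhere, and $(b,b',w,w')\to(1,0,0,0)$ as $u\to\infty$.*

*Proof.* By (5), $e^{-f}r^n\dot f$ is constant, hence zero. So $H=nb$. Also $b>0$ for small $s$. While $b>0$, (5) and (3) give
$$mb^2=b^2w'^2+mV,\qquad b'=-bw'^2.$$
Thus $b$ is nonincreasing, $1\le V\le b^2$, and $w'^2\le m$. The forward orbit of the autonomous system (4) therefore exists for all $u$ and stays in a compact subset of $\{b\ge1\}$.

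On its $\omega$-limit set $b$ is constant, so $w'\equiv0$ there. Then $w=0$ by (4), and so $b=1$. ∎

## 3. The box

Fix $\delta>0$, sufficiently small in terms of $p_1,p_2$. The *box* is the region
$$|b-1|<\delta,\qquad |w|<\delta,\qquad |w'|<\delta.$$
There is no condition on $b'$. In the closed box,
$$A=m+O(\delta)+\sigma\big(1+O(\delta)\big),\qquad B=2m+O(\delta)\le15,\qquad G=2m(b-1)+O(\delta^2), \tag{6}$$
with constants depending only on $p_1,p_2$. We need one estimate for $|\sigma|\le200$ and one for $|\sigma|\ge200$.

### The inner region

The polynomial $\mu^2+m\mu+2m$ has the root
$$\mu=-\tfrac m2+\tfrac i2\sqrt{m(8-m)},\qquad\text{with}\quad \operatorname{Re}\mu<-1,\quad \operatorname{Im}\mu>1.$$
This is the essential use of $n\le8$. Put $\zeta=w'-\bar\mu w$. The map $(w,w')\mapsto\zeta$ is a real-linear isomorphism $\mathbb R^2\to\mathbb C$, and $|w|,|w'|\le5|\zeta|$.

On the solutions of Lemma 1, $\zeta$ never vanishes. Otherwise uniqueness for the second equation in (2) would give $w\equiv0$, whereas $w\to-\infty$ at the core.

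**Lemma 3.** *There is $C=C(p_1,p_2)$ such that, if a solution lies in the closed box and has $|\sigma|\le200$ on $[u_*,u]$, then along a continuous branch of the logarithm*
$$\big|\log\zeta(u)-\log\zeta(u_*)-\mu(u-u_*)\big|\le(u-u_*)+C.$$
*In particular $|\zeta(u)|\le e^C|\zeta(u_*)|$.*

*Proof.* By (4), $\zeta'=\mu\zeta+(m-A)w'+(2m-B)w$. By (6), $\zeta'/\zeta=\mu+O(\delta)+O(|\sigma|)$. Integrate, using that $\delta$ is small and $\int|\sigma|\,du\le100$. ∎

By Lemma 2 we can fix $u_*$ at which Böhm's solution satisfies
$$|b-1|<\delta,\qquad |b'|<\delta,\qquad |\zeta|<e^{-C}\delta/10.$$
It crosses $u=u_*$ transversally. So there is $\varepsilon>0$ such that all solutions with $|c|,|\lambda|\le\varepsilon$ reach $u=u_*$, with data that satisfy the same inequalities and depend continuously on $(c,\lambda)$. We also require $\varepsilon e^{2u_*}<200$, and consider only these parameters from now on.

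Continue each solution by (4). Let $T=T(c,\lambda)\in(u_*,\infty]$ be the first value of $u>u_*$ at which it reaches the boundary of the box. It cannot blow up earlier, because the second equation in (4) is linear in $b'$. Call the solution *trapped* if $T=\infty$.

Let $\ell=\frac12\log(200/|\lambda|)>u_*$ be the value of $u$ at which $|\sigma|=200$, with $\ell=\infty$ if $\lambda=0$. Lemma 3 gives
$$|w|,|w'|<\delta/2\qquad\text{for }u_*\le u\le\min(T,\ell). \tag{7}$$

### The outer region

Let $\lambda\ne0$, and let $U$ be finite with $\ell<U\le T$. Put $u_\circ=\ell$ if $\lambda>0$, and $u_\circ=U$ if $\lambda<0$.

**Lemma 4.** *Let $P$ be $A$ or $A-2$. If a function $y$ satisfies $|y'+Py|\le M$ on $[\ell,U]$, then on this interval*
$$|y(u)|\le\tfrac{M}{50}e^{-2(u-\ell)}+e^{-100|u-u_\circ|}\,|y(u_\circ)|.$$

*Proof.* By (6), $\operatorname{sgn}(\lambda)P\ge|\sigma|/2=100e^{2(u-\ell)}$. So the right side $z$ satisfies $\operatorname{sgn}(\lambda)(z'+Pz)\ge M$. Hence the functions $e^{\int P}(z\pm y)$, which are nonnegative at $u_\circ$, do not decrease as $u$ moves away from $u_\circ$. ∎

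Take $y=w'$ and $M=15\max_{[\ell,U]}|w|$, and integrate. On $[\ell,U]$ this gives
$$|w-w(\ell)|\le0.15\max_{[\ell,U]}|w|+0.01\,|w'(u_\circ)|. \tag{8}$$
If $w'(u_\circ)=0$, then (8) implies $\max|w|\le2|w(\ell)|$. Therefore
$$w'(u_\circ)=0\quad\Longrightarrow\quad |w-w(\ell)|\le\tfrac12|w(\ell)|\ \text{ on }[\ell,U]. \tag{9}$$

### Solutions that leave

**Lemma 5.** *If $T<\infty$, the following hold at $u=T$.*

- *$|w|<\delta$.*
- *If $|w'|=\delta$, then $\lambda<0$, $T>\ell$ and $w'w''>0$.*
- *If $|b-1|=\delta$, then $(b-1)b'>0$.*

*Consequently $T$ is a continuous function of $(c,\lambda)$ with values in $(u_*,\infty]$.*

*Proof.* By (7) and (8), $|w|\le0.66\,\delta$.

If $|w'|=\delta$, then $T>\ell$ by (7). For $\lambda>0$, Lemma 4 would give $|w'|\le0.3\,\delta+0.5\,\delta$. So $\lambda<0$, and $w'w''\ge100\delta^2-15\delta^2>0$.

If $|b-1|=\delta$, then $(b-1)b'\ge0$, since $T$ is the first exit. If $b'=0$, then $b''=G$ has the sign of $b-1$ by (6). This gives $|b-1|>\delta$ just before $T$, which is impossible.

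So a solution with $T<\infty$ leaves the closed box immediately after $T$. Continuity of $T$ now follows from continuous dependence on parameters. ∎

**Lemma 6.** *There is $\lambda_*\in(0,\varepsilon]$ such that, for $c=\pm\varepsilon$ and $|\lambda|\le\lambda_*$, we have $T<\infty$ and $b(T)=1\pm\delta$ respectively.*

*Proof.* By Lemma 5 and continuity, it suffices to treat $\lambda=0$. Then $A-2\ge\frac12$, $G=O(\delta)$ and $|b'(u_*)|<\delta$, so $b'=O(\delta)$ up to $T$. By (5) and (3),
$$(p_1+1)c\,r^2=nb^2(1+w'^2)+nmV-\Big(\frac{mV}b+b-b'\Big)^2=2n\big(m(b-1)+b'\big)+O(\delta^2).$$
The right side is bounded and $c\neq0$, so $T<\infty$. By Lemma 5, at $T$ we have $|b-1|=\delta$, and $b'$ has the sign of $b-1$. So this sign is the sign of $c$. ∎

### Solutions that stay

**Lemma 7.** *A trapped solution with $\lambda\ne0$ satisfies $|b^{(k)}|+|w^{(k)}|\le C_ke^{-2u}$ on $[\ell,\infty)$ for every $k\ge1$. It is a complete soliton on $\mathbb R^{p_1+1}\times S^{p_2}$, asymptotic to the cone $\mathcal C(b(\infty),w(\infty))$.*

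*Moreover, on $\{\lambda>0\}$ the pair $(b(T),w(T))$ is continuous in $(c,\lambda)$, including where $T=\infty$.*

*Proof.* Let $P$ be $A$ or $A-2$. If $z$ and $z''+Pz'$ are bounded on $[\ell,\infty)$, then $z'=O(e^{-2u})$. To see this, apply Lemma 4 to $y=z'$, and let $U\to\infty$ along a sequence on which $z'(U)$ is bounded. Such a sequence exists by the mean value theorem.

Taking $z=w$ and $z=b$ proves the case $k=1$. Suppose the estimate holds up to order $k$. Then $A^{(j)}=O(e^{2u})$ for $j\le k$, so
$$w^{(k+2)}+Aw^{(k+1)}=-(Bw)^{(k)}-\sum_{j=1}^k\binom kjA^{(j)}w^{(k+1-j)}$$
is bounded. Hence $w^{(k+1)}=O(e^{-2u})$. Now $G^{(k)}$ is bounded, and the same argument applies to $b^{(k+1)}$.

In particular $b$ and $w$ converge. The metric is complete because $ds=dr/b$.

Continuity where $T<\infty$ follows from Lemma 5. Consider a trapped parameter with $\lambda>0$. Near it, Lemma 4 gives $|b'|+|w'|\le C'e^{-2u}$ on $[\ell,T)$, with a uniform constant $C'$. For any fixed large $U$, all sufficiently close parameters have $T>U$. For them, $(b,w)(T)$ is within $C'e^{-2U}$ of $(b,w)(U)$, which is continuous in the parameters. ∎

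## 4. Shooting

**Lemma 8.** *Let $0<|\lambda_1|\le\lambda_*$. There are $\lambda_2$ strictly between $0$ and $\lambda_1$, and $\eta>0$, with the following property. Let $R$ be the closed rectangle where $|c|\le\varepsilon$ and $\lambda$ lies between $\lambda_1$ and $\lambda_2$. Suppose that $b(T)$ is continuous on $R$, and let $|\bar b-1|<\delta$. Then there is a connected set $\Gamma\subset R$ on which*

- *$b(T)=\bar b$ and $T>\ell$;*
- *the vector $(w(\ell),w'(\ell))$ has length at least $2\eta$ and takes every direction in $\mathbb R^2$.*

*Proof.* Choose a continuous branch of $\log\zeta(u_*)$ on the parameter square, and continue it along each solution. Where $T>\ell$, the value $\log\zeta(\ell)$ is continuous in $(c,\lambda)$. By Lemma 3 it satisfies
$$|\log\zeta(\ell)-\mu(\ell-u_*)|\le(\ell-u_*)+C',$$
with $C'$ independent of $(c,\lambda)$.

Recall that $\operatorname{Im}\mu>1$, and that $\ell\to\infty$ as $\lambda\to0$. So we can choose $\lambda_2$ such that the resulting lower bound for $\arg\zeta(\ell)$ at $\lambda_2$ exceeds the upper bound at $\lambda_1$ by at least $2\pi$. The same inequality gives a positive lower bound for $|\zeta(\ell)|$ on $R\cap\{T>\ell\}$, and this determines $\eta$.

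On the compact set $\Sigma=\{b(T)=\bar b\}\subset R$ we have $T>\ell$, by Lemma 5. It therefore suffices to find a component $\Gamma$ of $\Sigma$ that meets both sides $\lambda=\lambda_1$ and $\lambda=\lambda_2$.

Suppose there is none. Components and quasicomponents of a compact metric space agree, so $\Sigma$ splits into two disjoint compact sets, the first missing the top of $R$ and the second missing the bottom. Choose a continuous function $\chi$ on $R$ that equals $-1$ on the first set and on the bottom, and $+1$ on the second set and on the top. By Lemma 6 and the Poincaré–Miranda theorem, $b(T)-\bar b$ and $\chi$ have a common zero. But $\chi\neq0$ on $\Sigma$, a contradiction. ∎

**Proposition 9 (shrinkers).** *For every sufficiently small $\delta$ there is a trapped solution with $\lambda<0$. Its cone $\mathcal C(\bar b,\bar w)$ satisfies $|\bar b-1|,|\bar w|\le\delta$.*

*Proof.* Take $\lambda_1=-\lambda_*$ in Lemma 8, and suppose that $T<\infty$ throughout $R$. Then $b(T)$ and $w'(T)$ are continuous on $R$. Let $\Gamma$ be the set given by Lemma 8 for the value $b(T)=1$. By Lemma 5, $|w'(T)|=\delta$ on $\Gamma$, so $w'(T)$ has constant sign there.

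Choose a point of $\Gamma$ at which $w(\ell)=0$ and $w'(\ell)$ has the opposite sign. Then $w'(U)=0$ for some $U\in(\ell,T)$. By (9), $w\equiv0$ on $[\ell,U]$. This contradicts $w'(\ell)\neq0$. ∎

**Proposition 10 (expanders).** *For every $\lambda_1\in(0,\lambda_*]$ there are $\lambda_2\in(0,\lambda_1)$ and $\eta>0$ such that every $\mathcal C(\bar b,\bar w)$ with $|\bar b-1|<\delta$ and $|\bar w|\le\eta$ is the cone of a trapped solution with $\lambda\in[\lambda_2,\lambda_1]$.*

*Proof.* By Lemma 7, $b(T)$ and $w(T)$ are continuous, so Lemma 8 applies. By Lemma 5, every solution in $\Gamma$ is trapped, and it has $b(\infty)=\bar b$.

For each sign, $\Gamma$ contains a point where $w'(\ell)=0$ and $\pm w(\ell)\ge2\eta$. There $\pm w(\infty)\ge\eta$, by (9). Since $\Gamma$ is connected, $w(\infty)$ takes the value $\bar w$ on $\Gamma$. ∎

Exchanging the two spheres preserves $r$ and $b$, and replaces $w$ by $-w$. So both propositions also hold on $S^{p_1}\times\mathbb R^{p_2+1}$.

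**Lemma 11.** *Two of these expanders, of either topology, are not homothetic if their values of $\lambda$ differ.*

*Proof.* By (1), $e^{-f}r^n\dot v_i$ is strictly increasing, and it vanishes at the core. So $\dot\varphi_i>0$, and $s^2$ has positive definite Hessian away from the core. Every closed geodesic therefore lies in the core, which is a totally geodesic unit sphere.

Thus the shortest closed geodesics have length $2\pi$, and any homothety between two of the expanders is an isometry. Identifying them by it gives $\nabla^2(f-\tilde f)=(\tilde\lambda-\lambda)g$. Integrating along a closed geodesic gives $\lambda=\tilde\lambda$. ∎

## 5. Proof of the Theorem

**The solitons.** Apply Proposition 10 $K$ times for each topology, always choosing the next $\lambda_1$ below the previous $\lambda_2$. This gives a neighbourhood $\mathcal U$ of $(1,0)$ such that each $\mathcal C(\bar b,\bar w)$ with $(\bar b,\bar w)\in\mathcal U$ is the cone of $K$ expanders of each topology. By Lemma 11, these $2K$ expanders are pairwise non-homothetic.

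Proposition 9, applied with a smaller $\delta$, gives a shrinker on $S^{p_1}\times\mathbb R^{p_2+1}$ whose cone has parameters $(\bar b,\bar w)\in\mathcal U$. It remains to join this shrinker to any one of the $2K$ expanders with that cone.

**The two halves.** For either soliton $(N,g,f,\lambda)$, equip $N\times\{t:\lambda t>0\}$ with
$$\mathfrak t=t,\qquad \hat g=2\lambda t\,g,\qquad \partial_{\mathfrak t}=\partial_t+\frac{\nabla f}{2\lambda t}.$$
Then $\mathcal L_{\partial_{\mathfrak t}}\hat g=2\lambda g+2\nabla^2f=-2\operatorname{Ric}$. By (3), $\dot f=(nb-H)/r$ grows at most linearly, so $\nabla f$ is complete. This spacetime is therefore the usual flow of the soliton. Call the two spacetimes $\mathcal M_-$ and $\mathcal M_+$.

Put $x=\sqrt{2\lambda t}\,r$ and $\rho=1/\sigma=2t/x^2$. On the end $u>\ell$ use $(x,t)$ as coordinates. We have $\partial_{\mathfrak t}x=(\sigma+rb\dot f)/x$. So by (3), in these coordinates,
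$$\hat g=b^{-2}dx^2+x^2h(w),\qquad \partial_{\mathfrak t}=\partial_t+\frac{bb'+m(b^2-V)}{x}\,\partial_x. \tag{10}$$
Here $b$ and $w$ are functions of $\rho$ alone, and the prime is $-2\rho\,\partial_\rho$.

**Smoothness at $t=0$.** Define $q=(b,w)$ for $|\rho|<1/200$ by the shrinker for $\rho<0$, by the expander for $\rho>0$, and by $q(0)=(\bar b,\bar w)$. Since $\sigma q'=-2\partial_\rho q$, system (4) has the form
$$\partial_\rho q=\Phi(q,q',q'')\qquad(\rho\neq0),$$
with the same smooth function $\Phi$ on both sides of $0$.

Also $\partial_\rho(z')=(\partial_\rho z)'-2\partial_\rho z$ for any function $z$. By induction, each $\partial_\rho^jq$ is a smooth function of $q,q',\dots,q^{(2j)}$, again the same on both sides. By Lemma 7, its one-sided limits at $\rho=0$ exist and agree. So $q$ is smooth.

Hence (10) defines smooth data on
$$E=\{(x,t):x>0,\ 400|t|<x^2\}\times S^{p_1}\times S^{p_2}.$$
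They satisfy the Ricci flow equation for $t\ne0$, and so everywhere by continuity. Glue $E$ to $\mathcal M_\pm$ along the open sets $E\cap\{\pm t>0\}$. The result is a Ricci flow spacetime
$$\mathcal M=\mathcal M_-\cup E\cup\mathcal M_+,$$
whose time-zero slice is $\mathcal C(\bar b,\bar w)$. This proves statements 1–3.

**Maximality.** Extend $x$ by zero to the cores. Then $\psi=x^2+|t|$ is a continuous proper map $\mathcal M\to(0,\infty)$. Consider a path that eventually leaves every compact subset of $\mathcal M$ and has finite length in the spacetime metric $\hat g+d\mathfrak t^2$, in which $\partial_{\mathfrak t}$ is the unit normal to the slices. Along it, $t$ is bounded and $\psi$ tends to $0$ or to $\infty$.

If $\psi\to\infty$, then $x\to\infty$ and the path eventually lies in $E\cap\{x\ge1\}$. There $|dx|$ is bounded, by (10), which contradicts finite length. So $\psi\to0$. In particular, the slices with $t\neq0$ are complete for the spacetime distance as well.

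The curvature blows up as $\psi\to0$. Indeed, a doubly warped metric has the sectional curvatures
$$\frac{1-\dot\varphi_1^2}{\varphi_1^2},\qquad \frac{1-\dot\varphi_2^2}{\varphi_2^2},\qquad -\frac{\dot\varphi_1\dot\varphi_2}{\varphi_1\varphi_2}.$$
Either some $\dot\varphi_i^2\le\frac12$, or $|\dot\varphi_1\dot\varphi_2|\ge\frac12$. So some sectional curvature has absolute value at least $1/(2\max_i\varphi_i^2)$. By continuity this also holds on the cores. On each soliton $\varphi_i\le C'(1+r)$, so in the slices of $\mathcal M$ both radii are $O(\sqrt\psi)$. Thus $|\mathrm{Rm}|$ is bounded below by a positive multiple of $1/\psi$.

Finally, suppose $\mathcal M$ were a proper open subset of a connected spacetime $\mathcal M'$. There would be a smooth path $\gamma:[0,1]\to\mathcal M'$ with $\gamma([0,1))\subset\mathcal M$ and $\gamma(1)\notin\mathcal M$. It has finite length and eventually leaves every compact subset of $\mathcal M$. So the curvature is unbounded along it, contradicting the smoothness of $\mathcal M'$ at $\gamma(1)$. Hence $\mathcal M$ is maximal. ∎
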